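\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,indentfirst}
\allowdisplaybreaks[4]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}\def\ve{\varepsilon}
\def\ka{\kappa}\def\la{\lambda}\def\si{\sigma}\def\te{\theta}\def\vp{\varphi}
\def\Ga{\Gamma}\def\Om{\Omega}\def\pa{\partial}
\def\cD{\mathcal D}\def\cP{\mathcal P}\def\cK{\mathcal K}
\def\Re{\operatorname{Re}}

\title{\Large\bf\boldmath Initial-boundary value problems for multi-term time-fractional diffusion equations with measurable $(x,t)$-dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
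We study the multi-term time-fractional diffusion equation with $L^2$ initial values when the coefficients of the Caputo derivatives and of the lower order terms are only bounded and measurable in $(x,t)$. The problem is well posed for all such coefficients if and only if the highest order $\al_1$ is at most $2/3$ in dimensions $d\ge2$, and at most $4/5$ in dimension one. For larger orders it is still well posed if the leading coefficient has a limit at $t=0$. For $t$-independent coefficients we prove the endpoint $H^2$-estimate and analyticity in the sector $|\arg t|<\pi/\al_1-\pi/2$, and we show that this angle is optimal. For non-negative measurable coefficients of the time derivatives, and in the presence of convection, the solutions decay at the rate given by the lowest order exactly when the principal eigenvalue is positive. As an application, the orders are determined from one interior point without sign conditions on the initial value.
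\end{abstract}

\section{Introduction}

Solutes in heterogeneous media often spread more slowly than the classical diffusion equation predicts. A standard model for this effect (see Metzler and Klafter \cite{MK00}) replaces $\pa_t$ by the Caputo derivative
$$
\pa_t^\al g=J^{1-\al}g',\quad 0<\al<1,\qquad J^\mu g(t):=\frac1{\Ga(\mu)}\int_0^t(t-r)^{\mu-1}g(r)\,dr .
$$
Several trapping mechanisms give several such derivatives, and their weights vary with the medium. This leads to the initial-boundary value problem (IBVP)
\begin{equation}\label{ibvp}
\left\{\begin{alignedat}{2}
&\sum_{j=1}^\ell q_j(x,t)\pa_t^{\al_j}u=-\mathcal A(t)u+B(x,t)\cdot\nabla u+b(x,t)u,&\quad&x\in\Om,\ t>0,\\
&u(x,0)=a(x),&&x\in\Om,\\
&u(x,t)=0,&&x\in\pa\Om,\ t>0.
\end{alignedat}\right.
\end{equation}
Here $\Om\subset\mathbb R^d$ is a bounded $C^2$-domain, $0<\al_\ell<\dots<\al_1<1$, and $\mathcal A(t)u=-\sum_{i,j}\pa_i(a_{ij}(x,t)\pa_ju)$. The coefficients are real, and for some $\nu>0$ we assume throughout that
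\begin{equation}\label{coef}
q_1,\dots,q_\ell,\ b,\ B_1,\dots,B_d\in L^\infty(\Om\times(0,\infty)),\qquad q_1\ge\nu,\qquad \sum_{i,j}a_{ij}\xi_i\xi_j\ge\nu|\xi|^2,
\end{equation}
and that $a_{ij}=a_{ji}:[0,\infty)\to C^1(\overline\Om)$ is bounded and uniformly continuous.

For constant $q_j$ and a symmetric $t$-independent elliptic part, the problem can be solved by eigenfunctions; see Sakamoto and Yamamoto \cite{SY11}, Li, Liu and Yamamoto \cite{LLY15}, and Ashurov and Shamuratov \cite{AS26}. The closest work to ours is Li, Huang and Yamamoto \cite{LHY20}. It treats $t$-independent coefficients with $q_1=1$ and $q_j\in W^{2,\infty}(\Om)$. Its main result, \cite[Theorem 2.3]{LHY20}, gives a unique mild solution for $a\in L^2(\Om)$, the bound $Ct^{-\al_1\ga}$ in $H^{2\ga}(\Om)$ for $\frac12\le\ga<1$, and analyticity in $|\arg t|<\frac\pi2$. That paper ends by asking what happens for coefficients depending on both $x$ and $t$.

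Several partial answers and extensions are known. Kian \cite{K21} constructs weak solutions for $q_j\in L^\infty(\Om)$ with positive lower bounds and $B=0$. Yamamoto \cite[\S6.5]{Y22} allows convection and points out that the lower order coefficients may depend on $t$. Pata, Siryk and Vasylyeva \cite{PSV22} obtain classical solutions for regular coefficients and data. For time-dependent elliptic parts with a constant coefficient of the time derivative we refer to Zacher \cite{Z09}, Kubica and Yamamoto \cite{KY18}, and Jin, Li and Zhou \cite{JLZ19}.

A rough $q_1$ is harder, because division by $q_1$ gives a non-divergence equation whose principal part is measurable in all variables. The Sobolev theory of Dong and Kim \cite{DK21,DK23} requires the coefficient $a^{11}$ to be a function of either $t$ or $x_1$, up to small oscillations. Choi and Ryu \cite{CR26} require H\"older regularity in $x$. Already for the ordinary time derivative and $d=1$, joint measurability restricts the validity of $L^p$-estimates; see Krylov \cite{Kr16} and Dong and Li \cite{DL26}.

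In this paper we decide when \eqref{ibvp} is well posed for $a\in L^2(\Om)$ under \eqref{coef} alone. The answer depends on a critical value of $\al_1$, which to our knowledge has not been observed before. We also give the optimal form of \cite[Theorem 2.3]{LHY20} for $t$-independent coefficients, and we extend the decay and uniqueness theorems of that paper.

Our proofs use several known ideas. Power weights for singular integrals go back to Stein \cite{S57}; see Pr\"uss and Simonett \cite{PS04} for their use in maximal regularity. Measurable multipliers of $\pa_t$ are treated in $L^2$ by Arendt, Dier, Laasri and Ouhabaz \cite{ADLO14}. Dilating time to prove analyticity is due to Angenent \cite{A90}. A two-valued coefficient of $\pa_t$ produces anomalous self-similar exponents in Barenblatt's filtration equation; see Kamin, Peletier and V\'azquez \cite{KPV91}.

Section \ref{sec-main} defines the solution and states the results. Section \ref{sec-forward} contains the proofs for the forward problem, and Section \ref{sec-ip} treats the inverse problem. Section \ref{sec-rem} lists what remains open.

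\section{Strong solution and main results}\label{sec-main}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Om)$, and we set
$$
\cD=H^2(\Om)\cap H_0^1(\Om),\qquad L(t)=\mathcal A(t)-B\cdot\nabla-b .
$$
Let $A(t)$ be $\mathcal A(t)$ with domain $\cD$. By elliptic regularity, $\|A(t)\cdot\|$ is equivalent to the $H^2$-norm on $\cD$, uniformly in $t$. Continuity and analyticity of coefficients in $t$ refer to the norm of $L^\infty(\Om)$, and to that of $C^1(\overline\Om)$ for $a_{ij}$. Constants $C,c>0$ are independent of time and of $a$.

We use the following properties of the Mittag-Leffler function $E_{\al,\mu}(z)=\sum_{k\ge0}z^k/\Ga(\al k+\mu)$; see \cite[Theorems 1.3, 1.4 and 1.6]{P99}.

\begin{lem}\label{lem-ML}
Let $0<\al<1$, $\mu>0$ and $\phi_0<\pi-\frac{\pi\al}2$. Then
$$
|E_{\al,\mu}(-z)|\le\frac C{1+|z|},\qquad|E_{\al,\al}(-z)|\le\frac C{(1+|z|)^2},\qquad|\arg z|\le\phi_0 .
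$$
The function $E_{\al,1}$ is unbounded on every ray with $|\arg z|<\frac{\pi\al}2$.
\end{lem}

In \cite{LHY20} the solution is defined through an integral equation derived from \eqref{ibvp}. We require the differential equation itself to hold. The weights below allow the singularity $t^{-\al_1}$ which is already present for constant coefficients.

\begin{defi}[Strong solution]\label{def-sol}
Let $a\in L^2(\Om)$. We call $u$ a solution to \eqref{ibvp} if $u(t)\in\cD$ for almost all $t$, if $u=a+J^{\al_1}v$ with
$$
\int_0^Tt^\be\big(\|u(t)\|_{H^2(\Om)}^2+\|v(t)\|^2\big)\,dt<\infty\quad\text{for all }T>0,\ \be>2\al_1-1,
$$
and if the equation holds almost everywhere with $\pa_t^{\al_j}u:=J^{\al_1-\al_j}v$.
\end{defi}

The critical order is
$$
\al_*:=\frac4{4+\min\{d,2\}}=\begin{cases}4/5,&d=1,\\ 2/3,&d\ge2.\end{cases}
$$
We say that $q_1$ has a limit at $t=0$ if $\|q_1-q_0\|_{L^\infty(\Om\times(0,h))}\to0$ as $h\to0$ for some $q_0\in L^\infty(\Om)$. Our hypothesis is
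\begin{equation}\label{H}
\al_1\le\al_*,\quad\text{or}\quad q_1\text{ has a limit at }t=0.\tag{H}
\end{equation}

\begin{thm}\label{thm-wp}
Assume \eqref{H}. For every $a\in L^2(\Om)$, the IBVP \eqref{ibvp} has a unique solution. It belongs to $C([0,\infty);L^2(\Om))$, satisfies $u(0)=a$, and
\begin{equation}\label{mean}
\frac1t\int_{t/2}^t\big(\|u\|_{H^2(\Om)}^2+\|\pa_t^{\al_1}u\|^2\big)\,dr\le Ct^{-2\al_1}e^{Ct}\|a\|^2,\quad t>0 .
\end{equation}
Moreover $u\in C((0,\infty);H^{2\ga}(\Om))$ and
\begin{equation}\label{point}
\|u(t)\|_{H^{2\ga}(\Om)}\le Ct^{-\al_1\ga}e^{Ct}\|a\|,\quad t>0,
\end{equation}
in each of the following cases:

{\rm(i)} $0\le\ga\le\frac12$;

{\rm(ii)} $0\le\ga<1$, if $q_1$ is uniformly continuous in $t$;

{\rm(iii)} $0\le\ga\le1$, if all coefficients are uniformly H\"older continuous in $t$.
\end{thm}

\begin{rem}
Case {\rm(ii)} includes $q_1=1$. Thus the estimate of \cite[Theorem 2.3]{LHY20} holds for all orders with $q_2,\dots,q_\ell$, $B$, $b$ merely bounded and measurable in $(x,t)$. Case {\rm(iii)} includes all $t$-independent coefficients. It gives the endpoint $\ga=1$, which is stated in \cite[Remark 3.1]{LHY20} under further conditions on $B$ and $b$. It also gives $u\in L^p(0,T;H^2(\Om))$ for all $p<1/\al_1$, which removes the restriction $p<2$ from \cite[Theorem 2.4]{LHY20}.
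\end{rem}

The number $\al_*$ is sharp in every dimension and for every domain.

\begin{thm}\label{thm-ill}
Let $\ell=1$, $L=-\Delta$ and $\al_*<\al_1<1$. There exist a coefficient $q_1$ taking only two positive values, a time $T_0>0$, and a function $U\ge0$ with $U(\cdot,t)\not\equiv0$ for $0<t<T_0$, with the following property. For all small $\de>0$ there is $a_\de\in C_c^\infty(\Om)$ with a solution $u_\de$ such that
$$
\lim_{\de\to0}\|a_\de\|=0,\qquad u_\de\ge U\quad\text{in }\Om\times(3\de,T_0).
$$
Here $u_\de$ is the unique solution for which the integrals in Definition \ref{def-sol} are finite with $\be=0$. Moreover, for this $q_1$, existence or uniqueness fails for some $a\in L^2(\Om)$.
\end{thm}

Next we turn to analyticity. Let $\Sigma_\te=\{z;\ |\arg z|<\te\}$, taken on the Riemann surface of the logarithm, and set
$$
\te_*:=\frac\pi{\al_1}-\frac\pi2>\frac\pi2 .
$$
This angle is familiar from the single-term equation; see Bajlekova \cite{B01}.

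\begin{thm}[Analyticity]\label{thm-an}
{\rm(i)} Let $q_1$ and $a_{ij}$ be independent of $t$. Let the other coefficients be independent of $t$ or, more generally, bounded and holomorphic in $\Sigma_{\te_*}$. Then $u$ extends to a holomorphic function $\Sigma_{\te_*}\to\cD$, and for every $\te<\te_*$ and $0\le\ga\le1$,
\begin{equation}\label{sector}
\|u(z)\|_{H^{2\ga}(\Om)}\le C|z|^{-\al_1\ga}e^{C|z|}\|a\|,\quad z\in\Sigma_\te .
\end{equation}

{\rm(ii)} For every choice of $t$-independent coefficients and every $\te>\te_*$, it is false that all solutions extend holomorphically to $\Sigma_\te$ and satisfy \eqref{sector} with $\ga=0$.

{\rm(iii)} Assume \eqref{H}, and let all coefficients be bounded and holomorphic in $\Sigma_\te\cap\{|z|<T\}$ for some $\te>0$. Then $u:(0,T)\to\cD$ is analytic.
\end{thm}

For the long-time behavior, let $L$ be independent of $t$. Then $L$ has a principal eigenvalue $\la_*\in\mathbb R$ with a positive eigenfunction $\vp_*\in\cD$. For $\la<\la_*$, the operator $(L-\la)^{-1}:L^2(\Om)\to\cD$ exists and preserves non-negativity; see \cite{BNV94}.

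\begin{thm}\label{thm-long}
Assume \eqref{H}. Let $L$ be independent of $t$, and let $q_j(x,t)\ge0$ for all $j$.

{\rm(i)} If $\la_*>0$, then there is $\psi\in\cD$ with $\|\psi\|_{H^2(\Om)}\le C\|a\|$ and
$$
|u(x,t)|\le t^{-\al_\ell}\psi(x),\quad t\ge3 .
$$
If in addition $q_\ell$ is independent of $t$, then $\psi$ can be chosen so that also
$$
\Big|u(x,t)-\frac{L^{-1}(q_\ell a)(x)}{\Ga(1-\al_\ell)}\,t^{-\al_\ell}\Big|\le t^{-m}\psi(x),\quad t\ge3,
$$
where $m=\min\{2\al_\ell,\al_{\ell-1}\}$, and $m=2\al_1$ if $\ell=1$.

{\rm(ii)} Let $a=\vp_*$. If $\la_*\le0$, then $u\ge\vp_*$. If $\la_*>0$ and $q_\ell\ge\nu$, then $u\ge c(1+t)^{-\al_\ell}\vp_*$.
\end{thm}

The same rates appear in \cite[Theorem 2.5 and Corollary 2.6]{LHY20}, in the $H^2$-norm, for $t$-independent coefficients with $B=0$ and $b\le0$. For decay with other kinds of time dependence, see Vergara and Zacher \cite{VZ15} and Li, Huang and Yamamoto \cite{LHY21}.

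Finally, we consider the inverse problem of \cite{LHY20}.

\begin{prob}
Let $d\le3$, $x_0\in\Om$ and $T>0$. Suppose that $a$ is known and that the coefficients are known and independent of $t$. Determine $\al_1,\dots,\al_\ell$ from $u(x_0,t)$, $0<t<T$.
\end{prob}

For constant $q_j$, see Li and Yamamoto \cite{LY15}, and Liu and Yamamoto \cite{LY22}, where convection is allowed. For variable $q_j$, \cite[Theorem 2.8]{LHY20} assumes $B=0$, $b\le0$, $q_j\ge0$, and that $a$ has one sign.

\begin{thm}[Uniqueness]\label{thm-ip}
Let $d\le3$, let the coefficients be independent of $t$, and let $L$ be invertible. Assume that
$$
c_j:=L^{-1}(q_ja)(x_0)\ne0,\quad j=1,\dots,\ell.
$$
Let $u$ and $\widetilde u$ solve \eqref{ibvp} with decreasing orders $(\al_j)$ and $(\widetilde\al_j)$. If $u(x_0,\cdot)=\widetilde u(x_0,\cdot)$ in $(0,T)$, then $\al_j=\widetilde\al_j$ for all $j$.
\end{thm}

Under the sign conditions of \cite{LHY20}, the strong maximum principle gives $c_j\ne0$ whenever $q_ja\not\equiv0$.

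\section{Forward problem}\label{sec-forward}

In this section $\al=\al_1$, $A_0=A(0)$ and $D^\mu=\frac d{dt}J^{1-\mu}$. For $\tau>0$ and $\be,\ka\in[0,1)$, set
$$
X=X_\tau^{\be,\ka}=L^2\big((0,\tau),\,t^\be(\tau-t)^{-\ka}dt;\,L^2(\Om)\big)\subset L^1(0,\tau;L^2(\Om)).
$$
Let $Y=Y_\tau^{\be,\ka}$ consist of all $u=J^\al w$ with $w\in X$, $u(t)\in\cD$ almost everywhere and $A_0u\in X$. Its norm is $\|w\|_X+\|A_0u\|_X$. For such $u$ we have $D^\mu u=J^{\al-\mu}w$ for $\mu\le\al$.

Since $a=J^\al\big(t^{-\al}a/\Ga(1-\al)\big)$, the problem \eqref{ibvp} is equivalent to
\begin{equation}\label{RL}
\cP u:=\sum_{j=1}^\ell q_jD^{\al_j}u+L(t)u=f_a:=\sum_{j=1}^\ell\frac{t^{-\al_j}}{\Ga(1-\al_j)}\,q_ja .
\end{equation}
We have $f_a\in X$ if $\be>2\al-1$. The task is therefore to invert $\cP$ for such a $\be$. The second exponent $\ka$ will give estimates at the time $\tau$.

An operator is called \emph{causal} if its values on $(0,t)$ depend only on the restriction of the argument to $(0,t)$. An operator $Y\to X$ is called \emph{uniformly invertible} if it has a causal inverse whose norm is bounded independently of $\tau$.

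\subsection{Weighted estimates for model equations}

Put $y(t)=t/(\tau-t)$. The weight of $X^{\mu,\mu}$ is $y^\mu$, and
\begin{equation}\label{mobius}
y(t)-y(r)=\frac{\tau(t-r)}{(\tau-t)(\tau-r)},\qquad\frac{\sqrt{y'(t)y'(r)}}{y(t)-y(r)}=\frac1{t-r}.
\end{equation}

\begin{lem}\label{lem-conv}
Let $k$ be a scalar function with $\|k\|_{L^1(0,\infty)}\le N$ and $|k(t)|\le N/t$. For $0\le\mu<1$, set
$$
\Theta(\mu)=\int_0^1\frac{\xi^{-\mu/2}-1}{(1-\xi)\sqrt\xi}\,d\xi .
$$
The convolution $k*$ on $X^{\be,\ka}$, or on its scalar version, has norm at most $N(1+\Theta(\max\{\be,\ka\}))$. The norms of $I-k*$ on $X^{\mu,\mu}$ and on $X^{\mu',\mu'}$ differ by at most $N|\Theta(\mu)-\Theta(\mu')|$.
\end{lem}

\begin{proof}
Conjugate by the square root of the weight. Then $k*$ becomes the operator on the unweighted space with kernel $k(t-r)\omega(t,r)$, $r<t$, where
$$
1\le\omega(t,r)\le\big(y(t)/y(r)\big)^{\max\{\be,\ka\}/2}.
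$$
The second inequality is an equality if $\be=\ka$.

By \eqref{mobius}, the unitary change of variable $t\mapsto y$ turns a kernel $\Phi(y(r)/y(t))/(t-r)$, with $\Phi\ge0$, into the operator
$$
g\mapsto\int_0^1\frac{\Phi(\xi)}{1-\xi}\,g(\xi\,\cdot)\,d\xi\quad\text{on }L^2(0,\infty).
$$
By Minkowski's inequality its norm is at most $\int_0^1\Phi(\xi)(1-\xi)^{-1}\xi^{-1/2}d\xi$. For the first claim, write $k\omega=k+k(\omega-1)$, use Young's inequality for $k$, and take $\Phi=\xi^{-\max\{\be,\ka\}/2}-1$. For the second, take $\Phi=|\xi^{-\mu/2}-\xi^{-\mu'/2}|$.
\end{proof}

\begin{lem}\label{lem-model}
Let $A=A(t_0)$ for a fixed $t_0$, and let $\nu\le q\le M$.

{\rm(i)} If $q=q(x)$, then $e^{-i\phi}qD^\al+A$ is uniformly invertible for all $\be,\ka$. The bounds are uniform for $|\phi|\le\phi_0<\pi-\frac{\pi\al}2$.

{\rm(ii)} If $q=q(x,t)$ is measurable, then $qD^\al+A$ is uniformly invertible for $\be=\ka\le1-\al+\ve$, where $\ve=\ve(\al,\nu,M)>0$. For $\be=\ka=0$ we have
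\begin{equation}\label{energy}
\nu\|D^\al u\|_X\le\|qD^\al u+Au\|_X .
\end{equation}
All bounds are uniform in $t_0$.
\end{lem}

\begin{proof}
The scalar equation $w+\la J^\al w=g$ has the unique integrable solution
$$
w=g-k_\la*g,\qquad k_\la(t)=\la t^{\al-1}E_{\al,\al}(-\la t^\al).
$$
By Lemma \ref{lem-ML}, the kernels $k_\la$ with $|\arg\la|\le\phi_0$ satisfy the hypothesis of Lemma \ref{lem-conv} with a common $N$. Expanding in the eigenfunctions of $q^{-1}A$, which is self-adjoint in $L^2(\Om,q\,dx)$, we obtain (i).

For (ii), we first show that $J^\al$ is accretive in the scalar space $X^{\mu,\mu}$ for $0\le\mu\le1-\al$. It is bounded there by Lemma \ref{lem-conv}, so we may assume that $w$ is bounded with compact support in $(0,\tau)$. Then
$$
2\Ga(\al)\Re\int_0^\tau y^\mu(J^\al w)\overline w\,dt=\int_0^\tau\!\!\int_0^\tau\max\{y(t),y(r)\}^\mu|t-r|^{\al-1}w(r)\overline{w(t)}\,dr\,dt .
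$$
Let $\xi=e^{-|\log y(t)-\log y(r)|}$. By \eqref{mobius}, the kernel on the right equals
$$
p(t)p(r)\,\xi^{(1-\al-\mu)/2}(1-\xi)^{\al-1},\qquad p(t)=\Big(\frac{\tau-t}{\sqrt\tau}\Big)^{\al-1}y(t)^{(\mu+\al-1)/2}.
$$
The power series of $(1-\xi)^{\al-1}$ has positive coefficients, and $\xi^s$ is a positive definite kernel for each $s\ge0$. Hence the double integral is non-negative.

It follows that $I-k_\la*=(I+\la J^\al)^{-1}$ has norm at most $1$ in $X^{\mu,\mu}$ for $\la>0$ and $\mu\le1-\al$. Expanding in the eigenfunctions of $A$, we get the same bound for $R=(I+M^{-1}AJ^\al)^{-1}$. By Lemma \ref{lem-conv} and the continuity of $\Theta$, there is $\ve>0$ such that $\|R\|(1-\nu/M)\le1-\nu/(2M)$ for $\mu\le1-\al+\ve$.

With $u=J^\al w$, the equation $qD^\al u+Au=f$ is equivalent to
$$
w=R\big(M^{-1}f+(1-q/M)w\big).
$$
The right-hand side is a causal contraction in $w$. This proves the invertibility, and $\|R\|\le1$ gives \eqref{energy}.
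\end{proof}

Part (ii) reaches an exponent $\be>2\al-1$ when $\al\le\frac23$. To go further for $d=1$, and to construct the counterexample, we need a comparison principle.

\begin{lem}\label{lem-comp}
Let $L$ be independent of $t$, and let $q_j\ge0$. Let $u=J^\al w$ be real, with $w\in L^2(0,\tau;L^2(\Om))$ and $u\in L^2(0,\tau;H^2(\Om))$. If $\cP u\ge0$ in $\Om\times(0,\tau)$ and $u\ge0$ on $\pa\Om\times(0,\tau)$, then $u\ge0$.
\end{lem}

\begin{proof}
Extend functions by zero to $t<0$, and let $S_h$ be the delay by $h$. We use the Gr\"unwald--Letnikov operators
$$
D_h^\mu=h^{-\mu}(I-S_h)^\mu=h^{-\mu}\Big(I-\sum_{n\ge1}c_{\mu,n}S_h^n\Big),\qquad c_{\mu,n}>0,\quad0<\mu<1.
$$
Let $\cP_h=\sum_jq_jD_h^{\al_j}+L$. We solve $\cP_hu_h=\cP u$, with $u_h=u$ on $\pa\Om$, successively on intervals of length $h$. At each time this is a Dirichlet problem for $L+\sum_jh^{-\al_j}q_j(\cdot,t)$, which is coercive for small $h$. Its data are non-negative by induction, so $u_h\ge0$ by the weak maximum principle.

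Let $\|\cdot\|_\la$ be the norm of $L^2((0,\tau),e^{-2\la t}dt;L^2(\Om))$. The Laplace symbol of $D_h^\mu$ is $s_h^\mu$, where $s_h=(1-e^{-hs})/h$. For $\Re s=\la$ and $h\la\le1$, we have $\Re s_h\ge\la/2$ and $|s_h|\le|s|$. Plancherel's theorem and causality give, for $z\in L^2(0,\tau;\cD)$,
$$
\Re(A_0z,D_h^\al z)_\la\ge0,\qquad\|D_h^\mu z\|_\la\le(\la/2)^{\mu-\al}\|D_h^\al z\|_\la\quad(0\le\mu<\al).
$$
The first inequality yields $\|D_h^\al z\|_\la+\|A_0z\|_\la\le C\|q_1D_h^\al z+A_0z\|_\la$, with $C$ independent of $\la$ and $h$. For a fixed large $\la$, the second inequality and $\|\nabla z\|^2\le C\|z\|\|A_0z\|$ absorb the remaining terms of $\cP_h$. Thus $\|A_0z\|_\la\le C\|\cP_hz\|_\la$ for all small $h$.

Take $z=u_h-u$. Then $\cP_hz=\sum_jq_j(D^{\al_j}-D_h^{\al_j})J^\al w$. This tends to $0$, because $s_h^{\al_j}s^{-\al}\to s^{\al_j-\al}$ boundedly. Hence $u_h\to u$, and $u\ge0$.
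\end{proof}

We record two computations. For a Lipschitz function $\rho(t)$, differentiating $J^{1-\mu}(\rho u)-\rho J^{1-\mu}u$ gives
\begin{equation}\label{comm}
[D^\mu,\rho]u:=D^\mu(\rho u)-\rho D^\mu u=\frac\mu{\Ga(1-\mu)}\int_0^t\frac{\rho(t)-\rho(r)}{(t-r)^{1+\mu}}\,u(r)\,dr .
\end{equation}
With $u=1$ and $D^\mu1=t^{-\mu}/\Ga(1-\mu)$, this is Marchaud's formula for $D^\mu\rho$.

Fix a smooth non-decreasing $\chi$ with $\chi=0$ for $t\le2$ and $\chi=1$ for $t\ge3$, and put $\chi_\de=\chi(\cdot/\de)$. The function $[D^\mu,\chi_\de]u$ is non-negative if $u$ is. It vanishes for $t\le2\de$, and it involves only the values $u(r)$ with $r\le3\de$. Moreover
\begin{equation}\label{comm2}
|[D^\mu,\chi_\de]u|\le C\de^{-1}J^{1-\mu}|u|\ \ (t>0),\qquad|[D^\mu,\chi_\de]u|\le Ct^{-1-\mu}\int_0^{3\de}|u|\,dr\ \ (t\ge4\de).
\end{equation}
If $u=J^\al w$ and $\mu\le\al$, then $|u|\le J^\al|w|$, and therefore
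\begin{equation}\label{comm3}
|[D^\mu,\chi]u|(x,t)\le C(1+t)^{-1-\mu}g(x),\qquad g(x):=\int_0^4|w(x,r)|\,dr .
\end{equation}

Next, let $U=t^{-\si}W(\xi)$ with $\xi=|x|^2t^{-\al}$, $x\in\mathbb R^k$ and $\si<1$. Assume that $W\in C^2$ and that $W$ and $\xi W'$ are bounded. Rescaling the integral $J^{1-\al}U$ to $(0,1)$ and differentiating, we find $D^\al U=t^{-\si-\al}G(\xi)$ and $\Delta U=t^{-\si-\al}\Lambda(\xi)$ for $t>0$, where
\begin{equation}\label{ss}
\begin{gathered}
G(\xi)=\frac1{\Ga(1-\al)}\int_0^1(1-r)^{-\al}r^{-\si}V(\xi r^{-\al})\,dr,\\
V=(1-\al-\si)W-\al\xi W',\qquad\Lambda=4\xi W''+2kW' .
\end{gathered}
\end{equation}

\begin{lem}\label{lem-1d}
Let $d=1$, $\al>\frac12$ and $\nu\le q(x,t)\le M$. Then $\cP^0=qD^\al-\pa_x^2$ is uniformly invertible for $\ka=0$ and $\be\le1-\frac\al2+\ve$, where $\ve=\ve(\al,\nu,M)>0$.
\end{lem}

\begin{proof}
The constants in Steps 1--3 do not depend on the interval $\Om$.

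{\it Step 1. Two supersolutions.} Let $\si=1-\al+3\ve$ with $3\ve\le\al/10$, and let $W=(1+\eta\xi)^{-1}$ with $\eta>0$. With $s=\eta\xi$, formula \eqref{ss} gives
$$
V=\Big(\frac{\al s}{1+s}-3\ve\Big)W,\qquad\Lambda=\eta\,\frac{6s-2}{(1+s)^3}.
$$
For $s\ge\frac14$ we have $V(\xi r^{-\al})\ge\frac\al{10}r^\al W(\xi)$. Hence $G\ge c_1W$ with $c_1=c_1(\al)>0$, while $\Lambda\le6\eta W$. We fix $\eta=\nu c_1/12$. For $s\le\frac14$ we have $G\ge-C\ve$ and $\Lambda\le-\eta/4$. So for small $\ve$, and for every number $q\in[\nu,M]$,
$$
qD^\al U-\pa_x^2U\ge ct^{-\al}U .
$$
The function $t^{-\si'}$, where $\si'=1-\al-\ve$, satisfies the same inequality.

{\it Step 2. Decay in $L^2$.} Let $f$ be real and supported in $1\le t\le2$, with $\int\|f\|^2dt=1$. Let $u=J^\al w$ solve $\cP^0u=f$. By \eqref{energy}, $\int_0^\infty\|w\|^2dt\le\nu^{-2}$. We claim that
\begin{equation}\label{decay1d}
\|u(t)\|\le Ct^{-p},\quad t>0,\qquad p:=1-\tfrac54\al+\ve<1 .
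\end{equation}
For $t\le3$ this is clear, because $u=0$ for $t<1$ and $\al>\frac12$.

Let $\rho$ be continuous, zero on $[0,1]$, linear on $[1,2]$, and equal to $t^{-1-\al}$ for $t\ge2$. Then $D^\al\rho\ge0$ for $t\le2$, and Marchaud's formula shows that $D^\al\rho\ge-C\rho$ for all $t$. By \eqref{comm3}, $|\cP^0(\chi u)|\le C\rho g$, where $\|g\|\le C$.

Extend $g$ by zero. With convolutions in $x$, set
$$
\psi=\tfrac12e^{-|x|}*g,\qquad Z=U(\cdot,t)*g^2,\qquad Z_\te=\te t^{-\si'}+\te^{-1}Z\quad(\te>0).
$$
Then $\psi-\psi''=g$, so $\cP^0(\rho\psi)\ge\rho g-C\rho\psi$. For $t\ge1$ we have $U\ge ct^{-1}e^{-|x|}$. Since $\psi^2\le\frac12e^{-|x|}*g^2$ by Jensen's inequality, it follows that
$$
t^{-1}\psi\le t^{-1}(\te+\te^{-1}\psi^2)\le CZ_\te,\quad t\ge1.
$$
By Step 1 and \eqref{comm}, $\cP^0(\chi_{1/3}Z_\te)\ge c\chi_{1/3}t^{-\al}Z_\te$. Hence $\cP^0(\rho\psi+C\chi_{1/3}Z_\te)\ge\rho g$, with $C$ independent of $\te$.

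Lemma \ref{lem-comp} now gives $|u|\le CZ_\te$ for $t\ge3$. Minimizing over rational $\te$, we get $u^2\le Ct^{-\si'}Z$. Since $\int_{\mathbb R}Z\,dx=Ct^{\al/2-\si}\|g\|^2$, this proves \eqref{decay1d}.

{\it Step 3. Decay of $w$.} Let $R\ge4$. Then $\cP^0(\chi_{R/4}u)=q[D^\al,\chi_{R/4}]u$. By \eqref{comm2} and \eqref{decay1d}, this commutator has norm at most $CR^{-p-\al}$ in $L^2(\Om)$ for $t\le2R$. On $(R,2R)$ we have $w=D^\al(\chi_{R/4}u)-[D^\al,\chi_{R/4}]u$. Thus \eqref{energy} gives
$$
\|w\|_{L^2(R,2R;L^2(\Om))}\le CR^{\frac12-p-\al}=CR^{-\be_1/2},\qquad\be_1:=1-\tfrac\al2+2\ve .
$$

{\it Step 4. Summation.} Let $f\in X^{0,0}$ be arbitrary. Denote by $f_n$ and $w_n$ the $L^2$-norms of $f$ and $w$ over $\Om\times(2^n,2^{n+1})$, $n\in\mathbb Z$. The scaling $(x,t)\mapsto(\de^{\al/2}x,\de t)$ preserves the class of equations. So Step 3, \eqref{energy} and causality give
$$
w_n\le C\sum_{i\le n}2^{-(n-i)\be_1/2}f_i .
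$$
By Young's inequality on $\mathbb Z$, $\|w\|_{X^{\be,0}}\le C\|f\|_{X^{\be,0}}$ for $\be<\be_1$. The equation then bounds $\pa_x^2u$. Finally, $X^{0,0}$ is dense in $X^{\be,0}$, and so $Y^{0,0}$ is dense in $Y^{\be,0}$ by Lemma \ref{lem-model}(i). The lemma follows.
\end{proof}

\subsection{Unique existence and analyticity of the solution}

Fix $\ve\in(0,\al/2)$ so small that Lemma \ref{lem-model}(ii) applies to $q_1$ and, if $d=1$ and $\al>\frac12$, Lemma \ref{lem-1d} applies to $q_1/a_{11}(\cdot,0)$. We call $\be\in[0,1)$ \emph{admissible} in each of the following cases:

(a) $\be\le1-\al+\ve$;

(b) $d=1$, $\al>\frac12$ and $\be\le1-\frac\al2+\ve$;

(c) $q_1$ has a limit $q_0$ at $t=0$.

\noindent We call $\ka\in[0,1)$ admissible if $\ka\le1-\al+\ve$, or if $q_1$ is uniformly continuous in $t$. Note that
$$
2\al-1\le1-\al\iff\al\le\tfrac23,\qquad2\al-1\le1-\tfrac\al2\iff\al\le\tfrac45 .
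$$
So under \eqref{H} there is an admissible $\be>2\al-1$.

\begin{prop}\label{prop-mr}
For admissible $\be$ and $\ka$, the operator $\cP:Y\to X$ is an isomorphism, and $\|\cP^{-1}\|\le Ce^{C\tau}$. If $q_1$ and $a_{ij}$ are independent of $t$, the same holds with $e^{-i\phi}q_1$ in place of $q_1$ and with complex lower order coefficients, uniformly for $|\phi|\le\phi_0<\pi-\frac{\pi\al}2$.
\end{prop}

\begin{proof}
Let $\cK=(D^\al+A_0)^{-1}:X\to Y$, given by Lemma \ref{lem-model}(i). It suffices to invert the causal operator $P=\cP\cK$ on $X$. For an interval $I$ we write $P_I=1_IP1_I$. For causal operators, $(ST)_I=S_IT_I$.

Let $\la_n$ be the eigenvalues of $A_0$. The operators $D^{\al_j}\cK$, $j\ge2$, and $A_0^{1/2}\cK$ act on the $n$-th Fourier coefficient by convolution with
$$
t^{\al-\al_j-1}E_{\al,\al-\al_j}(-\la_nt^\al)\qquad\text{and}\qquad\la_n^{1/2}t^{\al-1}E_{\al,\al}(-\la_nt^\al).
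$$
By Lemma \ref{lem-ML}, these kernels are bounded by $C\min\{t^{\de-1},t^{-\de-1}\}$ for some $\de>0$, uniformly in $n$. Lemma \ref{lem-conv} shows that $\|P\|\le C$. Applied to the kernels truncated at $t=h$, it also shows that the lower order terms contribute at most $Ch^\de$ to $\|P_I\|$ when $|I|\le h$.

Divide $(0,\tau)$ into $N$ equal intervals $I$ of length at most $h$, where $2\le N\le2+\tau/h$. To each $I$ we assign a model operator $\cP^0$ and a space.

On the first interval, $\tau-t$ varies by a factor of at most $2$. In the cases (a), (b) and (c) we take, respectively,
$$
q_1D^\al+A_0\ \text{ on }X^{\be,\be},\qquad q_1D^\al-a_{11}(\cdot,0)\pa_x^2\ \text{ on }X^{\be,0},\qquad q_0D^\al+A_0\ \text{ on }X^{\be,\ka}.
$$
On any other interval $I=(t_1,t_2)$, the variable $t$ varies by a factor of at most $2$. We take $q_1D^\al+A(t_1)$ on $X^{\ka,\ka}$ if $\ka\le1-\al+\ve$, and $q_1(\cdot,t_1)D^\al+A(t_1)$ on $X^{\be,\ka}$ otherwise.

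In every case the weight of the chosen space agrees on $I$ with a constant multiple of the weight of $X$, up to a factor $2$. By Lemmas \ref{lem-model} and \ref{lem-1d}, $\cP^0\cK$ has a causal inverse. Hence $(\cP^0\cK)_I$ is invertible on $1_IX$, with a bound independent of $I$, $h$ and $\tau$. Moreover $\|P_I-(\cP^0\cK)_I\|\to0$ uniformly as $h\to0$. Indeed, the difference consists of lower order terms and of top order terms whose coefficients are uniformly small on $I$.

Fix $h$ so small that $\|P_I^{-1}\|\le C$ for all $I$. Then $P$ is block triangular with invertible diagonal blocks. Solving block by block gives $\|P^{-1}\|\le C^N\le Ce^{C\tau}$. For the last assertion, use the model $e^{-i\phi}q_1D^\al+A_0$ on every interval.
\end{proof}

The exponent $\ka=0$ is always admissible. By uniqueness in $Y^{\be,0}$, the solutions obtained for different $\tau$ and different admissible exponents agree.

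\begin{proof}[\bf Proof of Theorem \ref{thm-wp}]
Fix an admissible $\be>2\al-1$. For admissible $\ka$, put $e=(1+\be-\ka)/2$. A solution belongs to $Y^{\be,0}$ and satisfies \eqref{RL}, so it is unique.

Let $u=\cP^{-1}f_a$. Since $\|f_a(t)\|\le C(1+\tau)t^{-\al}\|a\|$ on $(0,\tau)$, we have
\begin{equation}\label{Ybound}
\|u\|_Y\le Ce^{C\tau}\tau^{e-\al}\|a\| .
\end{equation}
With $\ka=0$ this gives \eqref{mean}. Summing \eqref{mean} over dyadic intervals, we see that $u$ is a solution in the sense of Definition \ref{def-sol}.

{\it Cases {\rm(i)} and {\rm(ii)}.} Any $u\in Y$ can be written as $u=K*g$, where
$$
g=(D^\al+A_0)u,\qquad K(t)=t^{\al-1}E_{\al,\al}(-t^\al A_0),\qquad\|A_0^\ga K(t)\|\le Ct^{\al(1-\ga)-1}.
$$
In both cases there is an admissible $\ka>1-2\al(1-\ga)$. Since $D(A_0^\ga)\subset H^{2\ga}(\Om)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{trace}
\|u(\tau)\|_{H^{2\ga}(\Om)}\le C\|g\|_X\Big(\int_0^\tau(\tau-t)^{2\al(1-\ga)-2+\ka}t^{-\be}dt\Big)^{1/2}\le C\tau^{\al(1-\ga)-e}\|u\|_Y .
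\end{equation}
Together with \eqref{Ybound}, this is \eqref{point}. The same computation shows that the part of $K*g(\tau)$ coming from $(\tau-h,\tau)$ tends to $0$ with $h$, locally uniformly in $\tau>0$. The remaining part is continuous in $\tau$. Hence $u\in C((0,\infty);H^{2\ga}(\Om))$.

More generally, Proposition \ref{prop-mr} and \eqref{trace} show for $\de\ge0$ that
\begin{equation}\label{general}
\|f(t)\|\le t^{\de-\al}\ \text{ on }(0,1)\quad\Longrightarrow\quad\|\cP^{-1}f(t)\|\le Ct^\de\ \text{ on }(0,1).
\end{equation}
If $a\in\cD$, then $u-a=-\cP^{-1}(La)$, so $\|u(t)-a\|\le Ct^\al\|a\|_{H^2(\Om)}$ for $t<1$. By density and \eqref{point} with $\ga=0$, we get $u(t)\to a$ as $t\to0$ for every $a\in L^2(\Om)$.

{\it Case {\rm(iii)}.} It remains to treat $\ga=1$. For $z>0$, the function $u_z(t)=u(zt)$ satisfies
\begin{equation}\label{dilate}
\cP_zu_z=f_a(z\,\cdot),\qquad\cP_z:=\sum_jz^{-\al_j}q_j(\cdot,zt)D^{\al_j}+L(zt).
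\end{equation}
Let $\vartheta\in(0,1]$ be the H\"older exponent, and choose $\ka<1$ with $\de:=\vartheta-\frac{1-\ka}2>0$. For $\frac12\le z\le1$ we have
$$
\cP(u-u_z)=f_a-f_a(z\,\cdot)+(\cP_z-\cP)u_z,\qquad\|\cP_z-\cP\|\le C(1+\tau)(1-z)^\vartheta .
$$
Therefore $\|u-u_z\|_Y\le C(1-z)^\vartheta e^{C\tau}\tau^{e-\al}\|a\|$.

Let $0<h\le\tau/2$. Any two points $r<t$ of $(\tau-h,\tau)$ satisfy $r=zt$ with $1-z\le h/\tau$. So the Cauchy--Schwarz inequality gives
$$
\frac1{h^2}\int_{\tau-h}^\tau\int_{\tau-h}^\tau\|u(t)-u(r)\|_{H^2(\Om)}\,dr\,dt\le C\Big(\frac h\tau\Big)^\de\tau^{-\al}e^{C\tau}\|a\| .
$$
Thus the means of $u$ over $((1-2^{-n})\tau,\tau)$, $n\ge1$, converge geometrically in $H^2(\Om)$, locally uniformly in $\tau>0$. Each mean is continuous in $\tau$, the limit is $u(\tau)$, and the first mean is controlled by \eqref{mean}. This proves (iii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-an}]
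We keep $\be$ as above and take $\ka=0$. Consider \eqref{dilate} on $0<t<1$, now for complex $z$. The operator $\cP_z:Y_1^{\be,0}\to X_1^{\be,0}$ and the function $f_a(z\,\cdot)$ are holomorphic in $z$ in the sector where the coefficients are. The set of $z$ for which $\cP_z$ is invertible is open. On this set,
$$
\mathcal M(z):=\int_0^1\big(\cP_z^{-1}f_a(z\,\cdot)\big)(t)\,dt
$$
is holomorphic with values in $\cD$. By Proposition \ref{prop-mr} the set contains the positive points of the sector. There $z\mathcal M(z)=\int_0^zu\,dt$. Hence $(z\mathcal M(z))'$ is a holomorphic extension of $u$, which proves (iii).

For (i), let $z=\tau e^{i\phi}$ with $|\phi|\le\te'<\te_*$. Rescaling $(0,1)$ to $(0,\tau)$ turns $\cP_z$ into $\cP_{e^{i\phi}}$, whose principal part is $e^{-i\al\phi}q_1D^\al+A_0$. Since $\al\te_*=\pi-\frac{\pi\al}2$, Proposition \ref{prop-mr} applies. So $\cP_z$ is invertible, and the rescaled solution $u^\phi$ satisfies \eqref{Ybound}. Since $\mathcal M(z)=\tau^{-1}\int_0^\tau u^\phi dt$ and $u^\phi=J^\al D^\al u^\phi$, we obtain
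$$
\|\mathcal M(z)\|+|z|^\al\|\mathcal M(z)\|_{H^2(\Om)}\le Ce^{C|z|}\|a\|,\quad z\in\Sigma_{\te'} .
$$
Cauchy's estimate on discs of radius $c|z|$ gives \eqref{sector} for $\te<\te'$ and $\ga=0,1$. The other $\ga$ follow by interpolation.

For (ii), let $A_0\vp_n=\la_nq_1\vp_n$ with $(q_1\vp_n,\vp_n)=1$ and $\la_n\to\infty$. Let $u_n$ be the solution with $a=\vp_n$, and put $u_n^0=E_{\al,1}(-\la_nt^\al)\vp_n$. Then $q_1\pa_t^\al u_n^0+A_0u_n^0=0$. By Lemma \ref{lem-ML}, uniformly in $n$,
$$
\|\pa_t^{\al_j}u_n^0\|=\la_nt^{\al-\al_j}|E_{\al,1+\al-\al_j}(-\la_nt^\al)|\,\|\vp_n\|\le Ct^{-\al_j},\qquad\|u_n^0\|_{H^1(\Om)}\le Ct^{-\al/2}.
$$
Hence $\|\cP(u_n-u_n^0)(t)\|\le Ct^{\de-\al}$ on $(0,1)$ for some $\de>0$. By \eqref{general}, $\|u_n(t)-u_n^0(t)\|\le Ct^\de$. It follows that
$$
h_n(\zeta):=\big(q_1u_n(\la_n^{-1/\al}\zeta),\vp_n\big)\to E_{\al,1}(-\zeta^\al),\quad\zeta>0 .
$$
Suppose that \eqref{sector} holds with $\ga=0$ in $\Sigma_\te$. Then $|h_n(\zeta)|\le C\exp(C\la_n^{-1/\al}|\zeta|)$ there. By Vitali's theorem, $E_{\al,1}(-\zeta^\al)$ is bounded in $\Sigma_\te$. For $\te>\te_*$ this contradicts Lemma \ref{lem-ML}.
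\end{proof}

\subsection{Ill-posedness above the critical order}

\begin{proof}[\bf Proof of Theorem \ref{thm-ill}]
Assume that $0\in\Om$. Let $k=\min\{d,2\}$, and write $x=(x',x'')$ with $x'\in\mathbb R^k$. The condition $\al>\al_*$ says exactly that we can choose $\si$ with
$$
1-\al<\si<\frac{k\al}4 .
$$

{\it Step 1. A self-similar subsolution.} For a small $\eta>0$, put
$$
\xi=|x'|^2t^{-\al},\qquad g(\xi)=(1+\xi)^{-\eta},\qquad\phi=\max\{2g-1,0\},\qquad W=\phi^3 .
$$
Then $W$ is $C^2$, non-increasing, and supported in $\xi\le\xi_1:=2^{1/\eta}-1$. Since $0\le-\xi W'\le6\eta\phi^2$, in \eqref{ss} we have
$$
V\le-(\si+\al-1)\phi^3+6\eta\phi^2 .
$$
As $\phi$ is non-increasing, $G\le C\eta\phi^2$ everywhere. If $\eta$ is small, then $\phi\ge\frac12$ on $[0,2/\eta]$. The part $\frac12<r<1$ of the integral in \eqref{ss} then gives $G\le-c+C\eta$ on $[0,1/\eta]$, with $c$ and $C$ independent of $\eta$. We fix $\eta$ so that this bound is negative.

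Because $k\le2$, we have
$$
\Lambda=6\phi^2(4\xi g''+2kg')+96\,\phi\,\xi(g')^2,\qquad4\xi g''+2kg'\ge4\eta(1+\xi)^{-\eta-2}(\eta\xi-1).
$$
Hence $\Lambda\ge c\phi$ for $\xi\ge1/\eta$, and $\Lambda$ is bounded for $\xi\le1/\eta$. Define
$$
q_1(x,t)=\begin{cases}M,&|x'|^2\le t^\al/\eta,\\ \nu,&|x'|^2>t^\al/\eta.\end{cases}
$$
If $M$ is large and $\nu$ is small, the preceding bounds give $q_1G-\Lambda\le-cW$ everywhere.

If $d\le2$, let $\zeta=1$. If $d\ge3$, let $\zeta(x'')=\max\{r_0^2-|x''|^2,0\}^3$ with $r_0$ small; then $\Delta\zeta\ge-C\zeta$. Set $U=t^{-\si}W(\xi)\zeta$. For $T_0$ small and $0<t\le T_0$, the function $U(\cdot,t)$ has compact support in $\Om$, and
$$
\cP U=q_1D^\al U-\Delta U\le(C-ct^{-\al})U\le0 .
$$

{\it Step 2. The initial values.} By \eqref{comm2} and $0\le U\le Ct^{-\si}$,
$$
\cP(\chi_\de U)\le q_1[D^\al,\chi_\de]U\le Cq_1\de^{-\si}t^{-\al}\,1_{E_\de}(x)\,1_{\{t\ge2\de\}},
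$$
where $E_\de=\{x;\ |x'|^2\le\xi_1(3\de)^\al,\ x''\in\operatorname{supp}\zeta\}$. This set has measure $O(\de^{k\al/2})$. So we can choose $0\le a_\de\in C_c^\infty(\Om)$ such that
\begin{equation}\label{sub}
\cP(\chi_\de U)\le\frac{t^{-\al}}{\Ga(1-\al)}\,q_1a_\de\,1_{\{t\ge2\de\}},\qquad\|a_\de\|\le C\de^{k\al/4-\si}\to0 .
\end{equation}

{\it Step 3. Comparison.} The exponents $\be=\ka=0$ are always admissible. Hence $u_\de=a_\de+\cP^{-1}(\Delta a_\de)$ is the unique solution in the stated class. For $0<h<\de/2$, put
$$
u_{\de,h}=\chi_ha_\de+\cP^{-1}(\chi_h\Delta a_\de)\in Y^{0,0}.
$$
Then $\cP u_{\de,h}=q_1a_\de D^\al\chi_h$. The function $D^\al\chi_h=J^{1-\al}\chi_h'$ is non-negative, and it is at least $t^{-\al}/\Ga(1-\al)$ for $t\ge3h$. By \eqref{sub} and Lemma \ref{lem-comp}, $u_{\de,h}\ge\chi_\de U$ for $t<T_0$. Letting $h\to0$, we obtain $u_\de\ge\chi_\de U$.

Finally, suppose that every $a\in L^2(\Om)$ has exactly one solution. The linear map $a\mapsto(u,v)$ takes values in the Fr\'echet space defined by the integrals in Definition \ref{def-sol}, and its graph is closed. So it is continuous. This is impossible, since $a_\de\to0$ while $u_\de\ge\chi_\de U$.
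\end{proof}

\subsection{Long-time asymptotic behavior}

\begin{proof}[\bf Proof of Theorem \ref{thm-long}]
Fix an admissible $\be>2\al-1$. By Lemma \ref{lem-comp} and the density of $X^{0,0}$, the operator $\cP^{-1}$ preserves non-negativity on $X^{\be,0}$.

(i) Let $0<m<1+\al_\ell$. In Marchaud's formula, split the integral at $r=t/2$. This gives $D^{\al_j}(1+t)^{-m}\ge-C(1+t)^{-m}$ for all $j$. By scaling, the function $\rho=(1+t/R)^{-m}$ with $R\ge1$ satisfies $D^{\al_j}\rho\ge-CR^{-\al_\ell}\rho$.

Let $0\le g_0\in L^2(\Om)$ and $\psi_0=(L-\la_*/2)^{-1}g_0\ge0$. Then $\rho\psi_0\in Y^{\be,0}$, and for a fixed large $R$,
$$
\cP(\rho\psi_0)\ge\rho g_0+\Big(\frac{\la_*}2-CR^{-\al_\ell}\Big)\rho\psi_0\ge\rho g_0 .
$$
Consequently
\begin{equation}\label{barrier}
|f|\le(1+t)^{-m}g_0\quad\Longrightarrow\quad|\cP^{-1}f|\le C(1+t)^{-m}\psi_0,\qquad\|\psi_0\|_{H^2(\Om)}\le C\|g_0\| .
\end{equation}

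Write $u=J^\al w$, and define $g$ by \eqref{comm3}. Then $\|g\|\le C\|a\|$ by \eqref{Ybound}, and
$$
|\cP(\chi u)-\chi f_a|\le C(1+t)^{-1-\al_\ell}g .
$$
The first claim follows from \eqref{barrier} with $m=\al_\ell$ and $g_0=C(|a|+g)$.

Now let $q_\ell$ be independent of $t$. Put $\psi_*=L^{-1}(q_\ell a)$ and $\rho_*=\chi t^{-\al_\ell}/\Ga(1-\al_\ell)$. Marchaud's formula gives $|D^{\al_j}\rho_*|\le C(1+t)^{-2\al_\ell}$. The term $\rho_*L\psi_*$ cancels the term $j=\ell$ of $\chi f_a$. Hence, with $m$ as in the theorem,
$$
|\cP(\chi u-\rho_*\psi_*)|\le C(1+t)^{-m}(|a|+g+|\psi_*|).
$$
The second claim follows from \eqref{barrier}.

(ii) For $a=\vp_*$ we have $\cP\vp_*=f_a+\la_*\vp_*$. If $\la_*\le0$, this gives $u\ge\vp_*$. If $\la_*>0$ and $q_\ell\ge\nu$, take $\rho=(1+t)^{-\al_\ell}$. Since $\rho$ is decreasing and $\rho\le1$, we have $D^\mu\rho\le t^{-\mu}/\Ga(1-\mu)$. Therefore
$$
\cP(\rho\vp_*)\le f_a+\la_*t^{-\al_\ell}\vp_*\le Cf_a,
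$$
and so $Cu\ge\rho\vp_*$.
\end{proof}

\section{Inverse problem}\label{sec-ip}

As in \cite{LHY20}, we compare the Laplace transforms near $s=0$. We reach $s=0$ by meromorphic continuation, so that no maximum principle is needed.

\begin{proof}[\bf Proof of Theorem \ref{thm-ip}]
Since $d\le3$, we have $H^2(\Om)\subset C(\overline\Om)$. By Theorem \ref{thm-an}(i), $u(x_0,\cdot)=\widetilde u(x_0,\cdot)$ on $(0,\infty)$, and both solutions grow at most exponentially. For $z\in\mathbb C^\ell$, set
$$
F(z)=\Big[\Big(L+\sum_jz_jq_j\Big)^{-1}\sum_jz_jq_ja\Big](x_0)
$$
whenever the inverse exists. The function $F$ is holomorphic near $0$, and $\pa_jF(0)=c_j$.

The operators $q_jL^{-1}$ are compact. By the analytic Fredholm theorem, $F(e^{\al_1\zeta},\dots,e^{\al_\ell\zeta})$ is meromorphic in $\zeta\in\mathbb C$, and the same is true for $(\widetilde\al_j)$. Taking the Laplace transform of \eqref{RL}, we find
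$$
s\widehat u(x_0,s)=F(s^{\al_1},\dots,s^{\al_\ell})
$$
for large $s>0$ outside a discrete set, and likewise for $\widetilde u$. So the two meromorphic functions coincide. Letting $s\to0+$, we get
$$
0=F(s^{\al_1},\dots,s^{\al_\ell})-F(s^{\widetilde\al_1},\dots,s^{\widetilde\al_\ell})=\sum_j\big(c_j+o(1)\big)\big(s^{\al_j}-s^{\widetilde\al_j}\big).
$$
Suppose that the orders differ, and let $i$ be the largest index with $\al_i\ne\widetilde\al_i$. We may assume that $\al_i<\widetilde\al_i$. The terms with $j>i$ vanish, and all remaining exponents other than $\al_i$ exceed $\al_i$. Hence the sum equals $(c_i+o(1))s^{\al_i}$. This contradicts $c_i\ne0$.
\end{proof}

\section{Concluding remarks}\label{sec-rem}

For coefficients satisfying only \eqref{coef}, the problem \eqref{ibvp} with $L^2$ initial values is always well posed exactly when $\al_1\le4/(4+\min\{d,2\})$. Above this value, the only obstruction is the behavior of $q_1$ at $t=0$. For $t$-independent coefficients, the smoothing estimate holds up to $H^2(\Om)$ and in the largest possible sector.

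Some questions remain open. We have not shown that the ranges of $\ga$ in cases (i) and (ii) of Theorem \ref{thm-wp} are optimal. The matrix $(a_{ij})$ is assumed to be continuous in $t$, and we do not know what happens if both $q_1$ and $(a_{ij})$ are merely measurable in $t$. Theorem \ref{thm-long} gives pointwise bounds by an $H^2$-function rather than bounds for the $H^2$-norm, and it requires $L$ to be independent of $t$. Finally, Theorem \ref{thm-ip} does not cover time-dependent coefficients or the case where some $c_j$ vanishes.

\end{document}
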